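# Minimal clones with nilpotent and supernilpotent representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kearnes classified the minimal clones with a nontrivial abelian representation, and Waldhauser showed that weakly abelian representations give the same list. Weak abelianness is the first level of two hierarchies, weak nilpotence and weak supernilpotence. We extend Waldhauser's theorem to every level of both, with no finiteness assumption. The additional clones are generated by semiprojections. In the supernilpotent case they correspond to the simple modules of symmetric groups over finite prime fields. In the nilpotent case they correspond to groups, not necessarily abelian, with an irreducible action of a symmetric group. Nilpotence of any class collapses to class two.

## 1. Introduction

### 1.1. Definitions

Clones are abstract and have no nullary operations. Algebras may be infinite. A *representation* of a clone is an algebra in the corresponding variety. An algebra is *trivial* if all its term operations are projections. A clone is *minimal* if it contains a non-projection and is generated by each of its non-projections. We write $\Delta$ and $\nabla$ for the least and greatest congruence.

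For congruences $\alpha,\beta$ of $\mathbf A$, an *$(\alpha,\beta)$-matrix* is a matrix
$$\begin{pmatrix}t(\mathbf a,\mathbf u)&t(\mathbf a,\mathbf v)\\ t(\mathbf b,\mathbf u)&t(\mathbf b,\mathbf v)\end{pmatrix}$$
where $t$ is a polynomial, and $\mathbf a\mathrel\alpha\mathbf b$ and $\mathbf u\mathrel\beta\mathbf v$ coordinatewise. For a congruence $\delta$:

- *Centrality* $C(\alpha,\beta;\delta)$ means that if the first row of such a matrix lies in $\delta$, then so does the second.
- *Weak centrality* $W(\alpha,\beta;\delta)$, due to Kearnes and Kiss [8], means that if three entries lie in one $\delta$-class, then so does the fourth.

The algebra is *weakly nilpotent of class at most $c$* if it has congruences $\nabla=\theta_0\ge\dots\ge\theta_c=\Delta$ with $W(\nabla,\theta_i;\theta_{i+1})$ for all $i<c$. Using $C(\nabla,\theta_i;\theta_{i+1})$ or $C(\theta_i,\nabla;\theta_{i+1})$ instead defines *left* and *right nilpotence*. Both imply weak nilpotence. For $c=1$ these notions are *weakly abelian* and *abelian*.

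An *$n$-cube* of $\mathbf A$ is an element of the subalgebra of $\mathbf A^{\{0,1\}^n}$ generated by the maps that depend on at most one coordinate. Write $\mathbf 1=(1,\dots,1)$.

- $\mathbf A$ is *$c$-supernilpotent* [1, 4] if every $(c+1)$-cube $h$ with $h(\varepsilon,0)=h(\varepsilon,1)$ for all $\varepsilon\ne\mathbf 1$ also satisfies $h(\mathbf 1,0)=h(\mathbf 1,1)$.
- We call $\mathbf A$ *weakly $c$-supernilpotent* if every $(c+1)$-cube that is constant outside $\mathbf 1$ is constant.

The first condition implies the second, and each persists when $c$ increases. For $c=1$ they are again abelianness and weak abelianness. In general, supernilpotence does not imply nilpotence [11].

### 1.2. Previous results

Call a minimal clone *basic* if it is generated by a unary operation, is the clone of affine spaces over a field $\mathbb F_p$ of prime order, or is the clone of rectangular bands. All representations of basic clones are abelian. A *$p$-cyclic groupoid* satisfies
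$$xx=x,\qquad x(yz)=xy,\qquad (xy)z=(xz)y,\qquad xy^p=x.$$
Unbracketed products are associated to the left.

**Theorem 1** (Kearnes [7], Waldhauser [15]). *For a minimal clone, the following are equivalent:*

- *it has a nontrivial abelian representation;*
- *it has a nontrivial weakly abelian representation;*
- *all its representations are weakly abelian;*
- *it is basic or is the clone of a nontrivial $p$-cyclic groupoid for a prime $p$.*

This is the strongest previous result of this kind known to me; see also the survey [14]. There are two related classifications. Kearnes and Szendrei [9] classified the commutative minimal clones. Brady [3] gave a coarse classification of binary minimal clones on finite sets, which does not cover infinite algebras or semiprojections.

### 1.3. New results

Let $m\ge1$. An *$S_m$-group* is a group $G$ with an action $g\mapsto{}^\sigma g$ of the symmetric group $S_m$ by automorphisms. Call it *irreducible* if $G\neq\{1\}$ and its only invariant **submonoids** are $\{1\}$ and $G$. For finite $G$, one may read "subgroups" instead.

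Let $\mathbf A(m,G)$ be the algebra on $G\sqcup\{\omega_1,\dots,\omega_m\}$ with operations $f_g$, for $g\in G$, given by
$$f_g(x,y_1,\dots,y_m)=\begin{cases}{}^\sigma g\cdot x&\text{if }x\in G\text{ and }\mathbf y=(\omega_{\sigma(1)},\dots,\omega_{\sigma(m)})\text{ with }\sigma\in S_m,\\ x&\text{otherwise.}\end{cases}$$
Let $\mathcal T(m,G)$ be its clone. We shall see that $\mathcal T(1,\mathbb Z_p)$ is the clone of $p$-cyclic groupoids.

**Theorem A.** *For a minimal clone $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ has a nontrivial weakly nilpotent representation, of any class.*
2. *$\mathcal C$ has a nontrivial representation that is both left and right nilpotent of class at most $2$.*
3. *Every representation of $\mathcal C$ is left nilpotent of class at most $2$.*
4. *$\mathcal C$ is basic, or $\mathcal C\cong\mathcal T(m,G)$ for some $m\geq 1$ and some irreducible $S_m$-group $G$.*

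*For every irreducible $S_m$-group $G$, the clone $\mathcal T(m,G)$ is minimal. It determines $m$, and it determines $G$ up to isomorphism of $S_m$-groups.*

**Theorem B.** *For a minimal clone $\mathcal C$ and an integer $c\ge1$, the following are equivalent.*

1. *$\mathcal C$ has a nontrivial weakly $c$-supernilpotent representation.*
2. *Every representation of $\mathcal C$ is weakly $c$-supernilpotent.*
3. *$\mathcal C$ is basic, or $\mathcal C\cong\mathcal T(m,V)$, where $1\le m\le c$ and $V$ is a simple $\mathbb F_pS_m$-module for a prime $p$.*

*In this case every representation of $\mathcal C$ is $(c+1)$-supernilpotent.*

Waldhauser's theorem is the case $c=1$. The simple $\mathbb F_pS_m$-modules are indexed by the $p$-regular partitions of $m$ [6], so the list in Theorem B is explicit.

**Corollary C.**

1. *Suppose that a minimal clone is not generated by a semiprojection of arity at least $3$. If it has a nontrivial weakly nilpotent or weakly supernilpotent representation, then it has a nontrivial abelian representation, and all its representations are weakly abelian.*
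2. *The minimal clones with a nontrivial finite weakly nilpotent representation are the basic clones and the clones $\mathcal T(m,G)$ with $G$ finite and irreducible.*
3. *For $m\le4$, every finite irreducible $S_m$-group is a simple module. For every $m\ge5$, conjugation on the alternating group gives a noncommutative minimal clone $\mathcal T(m,A_m)$. It has a nontrivial finite nilpotent representation, but no nontrivial weakly supernilpotent representation.*

Theorem 1 is used as a base case and is not reproved. The clones $\mathcal T(m,V)$ with $V$ a module are commutative, so they already belong to the classification in [9]. No novelty is claimed for these clones or for describing them by modules. What is new is the two characterizations, together with the noncommutative clones required in Theorem A.

## 2. Preliminaries

A nontrivial representation of a minimal clone again has a minimal clone. We also use the following observation from [7, 10].

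**Lemma 2.1.** *If an identity $t=x$, with $x$ a variable, holds in a nontrivial representation of a minimal clone $\mathcal C$, then it holds in $\mathcal C$.*

*Proof.* The operations represented by projections form a proper subclone, so $t$ is a projection in $\mathcal C$. The representation has at least two elements, so this projection is $x$. ∎

Let $I_n=I_n(\mathbf A)$ be the set of pairs $(u,v)$ such that the map with value $v$ at $\mathbf 1$ and $u$ elsewhere is an $n$-cube. Thus $\mathbf A$ is weakly $c$-supernilpotent exactly when $I_{c+1}=\Delta$.

Cubes remain cubes if we flip a coordinate, fix a coordinate, or add a dummy coordinate. Each $I_n$ is a reflexive subalgebra of $\mathbf A^2$, so it is preserved by polynomials, and
$$\nabla=I_1\supseteq I_2\supseteq\cdots.$$
These relations need not be symmetric.

**Lemma 2.2.** *If $(u,v)\in I_n$ and a polynomial $t$ satisfies $t(u,\mathbf a)=t(v,\mathbf a)=t(u,\mathbf b)=w$, then $(w,t(v,\mathbf b))\in I_{n+1}$.*

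*Proof.* Substitute the cube witnessing $(u,v)\in I_n$ for the first variable, and let a new coordinate switch $\mathbf a$ to $\mathbf b$. ∎

**Lemma 2.3.** *In a weakly nilpotent or weakly supernilpotent algebra, if a polynomial $t$ satisfies $t(a,a)=t(a,b)=t(b,a)=a$ and $t(b,b)=b$, then $a=b$.*

*Proof.* In the first case, $(a,b)\in\theta_i$ implies $(a,b)\in\theta_{i+1}$. In the second, $(a,b)\in I_n$ implies $(a,b)\in I_{n+1}$ by Lemma 2.2. ∎

**Lemma 2.4.** *Suppose that a minimal clone $\mathcal C$ has a nontrivial weakly nilpotent or weakly supernilpotent representation, but no nontrivial weakly abelian representation. Then $\mathcal C$ has a generator $f(x,y_1,\dots,y_m)$, with $m\ge1$, such that:*

- **(N1)** *All operations of $\mathcal C$ of arity at most $m$ are projections, and $f(x,\mathbf y)=x$ whenever two of its arguments are equal.*
- **(N2)** *$f$ is the first projection in every trivial representation.*

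*Proof.* We use the elementary part of Rosenberg's theorem [12], which does not require finiteness (see also [15, Theorem 2.1]). A generator of least arity can be chosen to be unary, binary idempotent, a majority operation, a minority operation, or a semiprojection onto its first variable.

In the unary case all representations are abelian. In the minority case every two-element subset of a representation is a nontrivial abelian subalgebra. The majority case contradicts Lemma 2.3, applied to $f(a,x,y)$. A semiprojection satisfies (N1) and (N2).

In the binary case (N1) holds. The two-element left and right zero semigroups cannot both be representations, since their product is nontrivial and abelian. Interchanging the variables of $f$ if necessary gives (N2). ∎

Note that (N1) makes $\mathcal C$ idempotent.

## 3. The clones $\mathcal T(m,G)$

### 3.1. Reductive algebras

Call an algebra whose fundamental operations have arity $m+1$ *reductive* if, for all fundamental operations $f,f'$:

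- **(R1)** $f(x,\mathbf y)=x$ whenever two arguments are equal;
- **(R2)** $f(x,y_1,\dots,f'(y_i,\mathbf z),\dots,y_m)=f(x,\mathbf y)$ for $1\le i\le m$.

The *leading variable* of a term is its leftmost variable. A term with leading variable $x$ has the form
$$f^{(r)}(\cdots f^{(2)}(f^{(1)}(x,\mathbf t_1),\mathbf t_2)\cdots,\mathbf t_r),\qquad r\ge0,\tag{1}$$
where the $f^{(j)}$ are fundamental operations and the $\mathbf t_j$ are tuples of terms.

In a reductive algebra, (R2) lets us replace each entry of each $\mathbf t_j$ by its leading variable. By (R1) we may then delete every step whose tuple has a repeated variable. We may also delete a step whose tuple contains $x$: by (R2), that $x$ can be replaced by the first argument of the step, and then (R1) applies.

We call the result the *reduced form* of the term. Each of its tuples consists of $m$ distinct variables other than $x$. The reduced form depends only on the term, not on the algebra.

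**Lemma 3.1.** *Let $\mathbf B$ be reductive.*

1. *A term operation is unchanged if a variable $z$ other than the leading one is replaced by a term with leading variable $z$.*
2. *If $\mathbf B$ is nontrivial, terms inducing the same operation have the same leading variable.*

*Proof.* Part 1 follows from the reduced form and (R2). For part 2, suppose that an identity has different leading variables on its two sides. Substitute the two sides into a position other than the first of a fundamental operation, with new variables elsewhere. By (R2), the operation does not depend on that position. By (R1), every fundamental operation is then the first projection. ∎

For an $S_m$-group $G$, an *$(m,G)$-algebra* is a reductive algebra with operations $f_g$, for $g\in G$, satisfying
$$\begin{gathered}f_1(x,\mathbf y)=x,\qquad f_g(f_{g'}(x,\mathbf y),\mathbf y)=f_{gg'}(x,\mathbf y),\\ f_g(x,y_{\sigma(1)},\dots,y_{\sigma(m)})=f_{{}^\sigma g}(x,\mathbf y).\end{gathered}\tag{2}$$

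The algebra $\mathbf A(m,G)$ is an example. Identities (2) and (R1) follow directly from its definition. For (R2), note that either $f_g(y_i,\mathbf z)=y_i$ or both elements lie in $G$. Hence every representation of $\mathcal T(m,G)$ is an $(m,G)$-algebra.

Given a term $t(x,y_1,\dots,y_m)$ with leading variable $x$, its reduced form and (2) produce an element $[t]\in G$ such that $t=f_{[t]}$ in every $(m,G)$-algebra.

If $G$ is irreducible, then in any nontrivial $(m,G)$-algebra
$$f_g(x,\mathbf y)=x\text{ holds identically only for }g=1.\tag{3}$$
Indeed, the elements $g$ for which it holds form a proper invariant submonoid. By (2) and (3), the operations $f_g$ are pairwise distinct.

**Proposition 3.2.** *Let $G$ be an irreducible $S_m$-group.*

1. *$\mathcal T(m,G)$ is minimal.*
2. *If an $(m,G)$-algebra has a minimal clone, that clone is isomorphic to $\mathcal T(m,G)$.*
3. *$\mathcal T(m,G)$ determines $m$ and the $S_m$-group $G$.*

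*Proof.* (1) Let $t(z_0,\dots,z_n)$ have leading variable $z_0$ and induce a non-projection on $\mathbf A(m,G)$. Choose $\mathbf a$ with $t(\mathbf a)\ne a_0$. Then $a_0\in G$. By the reduced form, $t(\mathbf a)$ does not change if all entries of $\mathbf a$ lying in $G$ are replaced by $a_0$.

Substitute $x$ for $z_i$ when $a_i\in G$, and $y_j$ for $z_i$ when $a_i=\omega_j$. The resulting operation is $f_g$ for some $g\ne1$. By (2), the elements $g'$ for which $t$ generates $f_{g'}$ form an invariant submonoid. It contains $g$, so it is $G$.

(2) Let $\mathbf B$ be an $(m,G)$-algebra with a minimal clone. We show that its identities depend only on $m$ and $G$. By part 1, they are then the identities of $\mathbf A(m,G)$.

The steps in (1) can be undone using the operations $f_{g^{-1}}$. So, modulo (2), every identity is equivalent to one of the form $q=z$, with $z$ a variable. If $z$ is not the leading variable of $q$, the identity fails by Lemma 3.1.

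Suppose that $z$ is the leading variable. We claim that $q=z$ holds in $\mathbf B$ if and only if $[q']=1$ for every $q'$ obtained from $q$ by substituting variables from $\{x,y_1,\dots,y_m\}$, with $z\mapsto x$. Necessity follows from (3). Conversely, the condition implies that the set of $(m+1)$-ary projections is closed under $q$. So $q$ generates a proper subclone and must be a projection. By Lemma 3.1, this projection is $z$. The criterion does not involve $\mathbf B$, as required.

(3) Reduced forms show that $m+1$ is the least arity of a non-projection. If $m\ge2$, the $f_g$ are exactly the $(m+1)$-ary operations satisfying $t(x,y,\dots,y)=x$, and (2) recovers the multiplication and the action. If $m=1$, irreducibility forces $G\cong\mathbb Z_p$ for a prime $p$, and the clone has exactly $2p$ binary operations. ∎

A $p$-cyclic groupoid, equipped with the operations $xy^k$ for $k\in\mathbb Z_p$, is a $(1,\mathbb Z_p)$-algebra. So the $p$-cyclic clones in Theorem 1 are the clones $\mathcal T(1,\mathbb Z_p)$.

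### 3.2. Recognizing these clones

A finite monoid whose only idempotent is $1$ is a group. The next lemma replaces finiteness by irreducibility.

**Lemma 3.3.** *Let $S_m$ act by automorphisms on a monoid $M$ whose only invariant submonoids are $\{1\}$ and $M$. If $1$ is the only idempotent of $M$, then $M$ is a group.*

*Proof.* Let $a\in M$. We may assume that $a^2\ne1$. Then $a$ is a nonempty product of elements ${}^\sigma(a^2)$, so
$$a={}^\sigma a\cdot u\cdot{}^\tau a$$
for some $u\in M$ and $\sigma,\tau\in S_m$. Thus $aM\subseteq{}^\sigma(aM)$. Since $\sigma$ has finite order, equality holds, and ${}^\sigma a=av$ for some $v$. Similarly, ${}^\tau a=wa$ for some $w$.

Hence $a=aba$, where $b=vuw$. Both $ab$ and $ba$ are idempotent, so $ab=ba=1$. ∎

**Proposition 3.4.** *Let $\mathcal C$ be a minimal clone with a generator $f$ satisfying (N1). Suppose that it has a nontrivial reductive representation $\mathbf B=(B,f)$ with the following property.*

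**(E)** *If a term $e(x,y_1,\dots,y_m)$ with leading variable $x$ satisfies $e(e(x,\mathbf y),\mathbf y)=e(x,\mathbf y)$ in $\mathbf B$, then $e(x,\mathbf y)=x$ in $\mathbf B$.*

*Then $\mathcal C\cong\mathcal T(m,G)$ for an irreducible $S_m$-group $G$.*

*Proof.* Let $G$ be the set of term operations $t(x,y_1,\dots,y_m)$ of $\mathbf B$ with leading variable $x$. It is a monoid under
$$(st)(x,\mathbf y)=s(t(x,\mathbf y),\mathbf y),$$
and $S_m$ acts on it by permuting the $y_i$. By (N1) and Lemma 3.1, its members satisfy (R1) and (R2). It contains $f\neq1$.

Let $1\ne g\in G$. By Lemma 3.1, $g$ is not a projection, so it generates the clone of $\mathbf B$. Every $t\in G$ is therefore given by a term in $g$, necessarily with leading variable $x$. The reduced form of this term in $(B,g)$ expresses $t$ as a product of elements ${}^\sigma g$.

So $G$ has no invariant submonoids other than $\{1\}$ and $G$. By (E) and Lemma 3.3, it is an irreducible $S_m$-group. By Proposition 3.2, the clone of $\mathbf B$ is isomorphic to $\mathcal T(m,G)$.

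It remains to show that $\mathbf B$ is faithful. Let $f'$ be a term inducing the inverse of $f$ in $G$. By Lemma 2.1, $\mathcal C$ satisfies
$$f'(f(x,\mathbf y),\mathbf y)=x=f(f'(x,\mathbf y),\mathbf y).$$
Using these identities to undo the steps in (1), every identity is equivalent to one of the form $q=z$. By Lemma 2.1 again, every identity of $\mathbf B$ holds in $\mathcal C$. ∎

### 3.3. Their representations

Let $\mathbf B$ be an $(m,G)$-algebra. By (2), the maps $f_g(\,\cdot\,,\mathbf b)$ are permutations. Let $\Gamma$ be the group they generate, and let $\theta$ be its orbit equivalence.

Since $f_g(a,\mathbf b)\mathrel\theta a$, the relation $\theta$ is a congruence and $\mathbf B/\theta$ is trivial. By (R2), the map $f_g(\,\cdot\,,\mathbf b)$ depends only on the $\theta$-classes of the $b_i$. The reduced form now gives, for a term $t$ whose first variable is leading,
$$t(a,\mathbf b)=\gamma_{\mathbf b}(a),\quad\text{where }\gamma_{\mathbf b}\in\Gamma\text{ depends only on the $\theta$-classes of the }b_i.\tag{4}$$

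**Proposition 3.5.** *Every $(m,G)$-algebra is left nilpotent of class at most $2$. The algebra $\mathbf A(m,G)$ is also right nilpotent of class at most $2$.*

*Proof.* We have $C(\nabla,\nabla;\theta)$ because the quotient is trivial. In checking centrality it suffices to use terms, since constants can be included in the tuples.

Consider a $(\nabla,\theta)$-matrix. If the leading variable is in the first block of variables, both rows are constant by (4). Otherwise, let $u,v$ be its two values. Each row is the image of $(u,v)$ under a permutation, so one row is constant exactly when the other is. This proves $C(\nabla,\theta;\Delta)$.

Now consider a $(\theta,\nabla)$-matrix of $\mathbf A(m,G)$. If the leading variable is in the second block, the rows coincide. Otherwise the rows are $(\gamma a,\gamma'a)$ and $(\gamma b,\gamma'b)$, with $a\mathrel\theta b$ and $\gamma,\gamma'\in\Gamma$. Here $\Gamma$ fixes each $\omega_i$ and acts on $G$ by left multiplications. So $\gamma a=\gamma'a$ implies $\gamma b=\gamma'b$. This proves $C(\theta,\nabla;\Delta)$. ∎

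**Lemma 3.6.** *The nilpotent irreducible $S_m$-groups are exactly the simple $\mathbb F_pS_m$-modules, for primes $p$.*

*Proof.* If $G$ is nilpotent and irreducible, its derived subgroup is proper and invariant, so $G$ is abelian. It is generated by one finite orbit. Hence, in additive notation, $pG\ne G$ for some prime $p$, and so $pG=0$. In a group of exponent $p$, submonoids are subgroups, so irreducibility is the same as simplicity of the module. ∎

**Proposition 3.7.** *Let $G$ be an irreducible $S_m$-group.*

1. *If $\mathcal T(m,G)$ has a nontrivial weakly $c$-supernilpotent representation, then $m\le c$ and $G$ is a simple $\mathbb F_pS_m$-module.*
2. *If $G$ is abelian, every representation of $\mathcal T(m,G)$ is weakly $m$-supernilpotent and $(m+1)$-supernilpotent.*

*Proof.* (1) Choose $g,a,\mathbf b$ with $f_g(a,\mathbf b)\ne a$. Let the $i$th coordinate switch $y_i$ from $a$ to $b_i$. By (R1), we get $(a,f_g(a,\mathbf b))\in I_m$. So $I_m\ne\Delta$ and $m\le c$.

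Next take arbitrary $a$, $\mathbf b$ and $g_1,\dots,g_{c+1}\in G$. Let $X_i=f_{g_i}(\,\cdot\,,\mathbf z_i)$, where $\mathbf z_i=(a,\dots,a)$ if $\varepsilon_i=0$, and $\mathbf z_i=\mathbf b$ if $\varepsilon_i=1$. The iterated group commutator defines a cube
$$\varepsilon\longmapsto[X_1,\dots,X_{c+1}](a).$$
All the $X_i$ preserve the $\theta$-class of $a$, and $X_i$ is the identity on that class when $\varepsilon_i=0$. So the cube has value $a$ outside $\mathbf 1$. Its value at $\mathbf 1$, namely $f_{[g_1,\dots,g_{c+1}]}(a,\mathbf b)$, is therefore also $a$. By (3), $G$ is nilpotent, and Lemma 3.6 applies.

(2) The identity
$$f_g(f_{g'}(x,\mathbf y),\mathbf z)=f_{g'}(f_g(x,\mathbf z),\mathbf y)\tag{5}$$
holds in $\mathbf A(m,G)$, and hence in every representation. Thus $\Gamma$ is abelian, and each orbit $\Gamma u$ can be identified with the abelian group $\Gamma/\Gamma_u$, written additively.

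Let $h$ be an $(m+1)$-cube with values in a single orbit. By the reduced form, $h$ is a sum of maps that each depend on at most $m$ coordinates. Hence
$$\sum_\varepsilon(-1)^{\varepsilon_1+\dots+\varepsilon_{m+1}}h(\varepsilon)=0.\tag{6}$$
Also, every cube depends on at most one coordinate modulo $\theta$, since the quotient is trivial.

An $(m+1)$-cube that is constant outside $\mathbf 1$ is therefore constant modulo $\theta$, as $m+1\ge2$. By (6) it is constant.

Finally, let $h$ be an $(m+2)$-cube with $h(\varepsilon,0)=h(\varepsilon,1)$ for all $\varepsilon\ne\mathbf 1$. Modulo $\theta$ it cannot depend on the last coordinate. So for some $k\le m+1$, its restriction to the face $\varepsilon_k=1$ has values in a single orbit. Applying (6) to this face gives $h(\mathbf 1,0)=h(\mathbf 1,1)$. ∎

## 4. Proof of Theorem A

Let $\mathcal C$ have a generator $f$ satisfying (N1) and (N2), and let $\mathbf A$ be a representation. A *translation* is a formal composite, possibly empty, of maps
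$$z\mapsto f(a_0,\dots,a_{i-1},z,a_{i+1},\dots,a_m).$$
Its *depth* is the number of factors with $i\ne0$. For a translation $P$ and $w\in A$, let $P_w$ be obtained by replacing all constants of $P$ by $w$. We will compare $P$ with $P_w$ for $w=P(u)$, adapting a device from [15, Lemma 4.4].

Define
$$\rho_j(\mathbf A)=\{(u,v):P(u)=P(v)\text{ for all translations $P$ of depth at least }j\}.$$
These equivalence relations are preserved by translations, so they are congruences. They increase with $j$, and $\rho_0=\Delta$. The translations of depth at least $j+k$ are exactly the composites of one of depth at least $j$ with one of depth at least $k$. Hence
$$\rho_k(\mathbf A/\rho_j)=\rho_{j+k}/\rho_j.\tag{7}$$
Moreover, $\rho_1=\nabla$ says that $f$ depends only on its first variable. By idempotence and (N2),
$$\rho_1(\mathbf A)=\nabla\iff\mathbf A\text{ is trivial}.\tag{8}$$

**Lemma 4.1.** *If $\mathbf A$ is nontrivial and $\rho_n=\nabla$ for some $n$, then some $\mathbf A/\rho_j$ is nontrivial and reductive.*

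*Proof.* Take $n$ least. By (8), $n\ge2$. Put $\mathbf B=\mathbf A/\rho_{n-2}$. By (7) and (8), $\mathbf B$ is nontrivial and $\mathbf B/\rho_1(\mathbf B)$ is trivial. Thus $f(y,\mathbf z)\mathrel{\rho_1}y$ in $\mathbf B$, which gives (R2). Condition (R1) is part of (N1). ∎

*Proof of Theorem A.* The final assertions are in Proposition 3.2. Condition 4 implies conditions 2 and 3, by Proposition 3.5 and the abelianness of representations of basic clones. Each of conditions 2 and 3 implies condition 1, since the countably generated free representation is nontrivial.

We prove that condition 1 implies condition 4. By Theorem 1, we may assume that $\mathcal C$ has no nontrivial weakly abelian representation. Choose $f$ as in Lemma 2.4.

Take a nontrivial weakly nilpotent representation, and pass to the first nontrivial quotient along its series. This gives a nontrivial representation $\mathbf A$ with a congruence $\theta$ such that $\mathbf A/\theta$ is trivial and $W(\nabla,\theta;\Delta)$ holds. Each $\theta$-class is a weakly abelian subalgebra, and hence is trivial. By (N2), $f$ is the first projection on $\mathbf A/\theta$ and on every $\theta$-class.

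Let $P$ have depth at least $2$. For every $w$, the map $P_w$ is constant with value $w$. Indeed, the first factor with $i\ne0$ to be applied sends everything into the $\theta$-class of $w$. All factors preserve that class. The second factor with $i\ne0$ sends the class to $w$, and all factors fix $w$.

Now let $u\mathrel\theta v$ and put $w=P(u)$. Then
$$\begin{pmatrix}P_w(u)&P_w(v)\\ P(u)&P(v)\end{pmatrix}=\begin{pmatrix}w&w\\ w&P(v)\end{pmatrix}$$
is a $(\nabla,\theta)$-matrix, so $P(v)=P(u)$. Thus $\theta\subseteq\rho_2$. It follows that $\mathbf A/\rho_2$ is trivial, and $\rho_3=\nabla$. By Lemma 4.1, some $\mathbf B=\mathbf A/\rho_j$ is nontrivial and reductive.

We verify (E). Let $e$ satisfy its hypothesis in $\mathbf B$. Take $a\in A$ and $\mathbf b\in A^m$, and put $a'=e(a,\mathbf b)$. Then
$$a'\mathrel\theta a,\qquad e(a',a,\dots,a)=a',\qquad e(a',\mathbf b)\mathrel{\rho_j}a'.$$
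For every translation $P$ of depth at least $j$, we obtain the $(\nabla,\theta)$-matrix
$$\begin{pmatrix}P(e(a',\mathbf b))&P(e(a,\mathbf b))\\ P(e(a',a,\dots,a))&P(e(a,a,\dots,a))\end{pmatrix}=\begin{pmatrix}P(a')&P(a')\\ P(a')&P(a)\end{pmatrix}.$$
Hence $P(a)=P(a')$. So $a\mathrel{\rho_j}a'$, which proves (E). Proposition 3.4 completes the proof. ∎

## 5. Proof of Theorem B

Here no central series is given, so we must construct a suitable quotient by other means. We keep the notation of Section 4.

**Lemma 5.1.** *If $I_n(\mathbf A)=\Delta$, then $I_n(\mathbf A/\rho_j)=\Delta$.*

*Proof.* Take an $n$-cube of the quotient that is constant outside $\mathbf 1$, and lift it to a cube $h$ of $\mathbf A$. For every translation $P$ of depth at least $j$, the cube $P\circ h$ is constant outside $\mathbf 1$, and hence constant. So $h$ is constant modulo $\rho_j$. ∎

The main work is in the binary case.

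**Proposition 5.2.** *Let $\mathcal C$ be a minimal clone with a binary generator $f(x,y)=xy$ satisfying (N1) and (N2). Suppose that $\mathcal C$ has a nontrivial weakly supernilpotent representation, but no nontrivial weakly abelian one. Then $\mathcal C$ satisfies $x\,s(x,y)=x$ for every binary term $s$ with leading variable $x$.*

*Proof.* Suppose that $g(x,y)=x\,s(x,y)$ differs from $x$ in $\mathcal C$ for some such $s$. Let $c\geq1$ be least such that some nontrivial representation $\mathbf A$ has $I_{c+1}=\Delta$. By hypothesis, $c\ge2$. We obtain a contradiction by showing that, for a suitable choice of $\mathbf A$, we have $I_c=\Delta$.

**Step 1. We can choose $\mathbf A$ with the following property.**

**(K)** *If $R$ is a reflexive subalgebra of $\mathbf A^2$ such that $uv=u$ and $(vu)u=vu$ for all $(u,v)\in R$, then $R=\Delta$.*

Suppose first that the two-element left zero semigroup is not a representation. If $(u,v)\in R$, then $(u,vu)\in R$. So $u(vu)=u$ and $(vu)u=vu$, and $\{u,vu\}$ is a left zero subalgebra. Therefore $vu=u=uv$, and Lemma 2.3 gives $u=v$.

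Now suppose that the two-element left zero semigroup is a representation. It shows that $g\ne y$, so $g$ generates $\mathcal C$. Write $xy$ as a term in $g$. The left zero semigroup also shows that this term has leading variable $x$. Expanding by the rule $g(t,t')=t\,s(t,t')$, we obtain by induction an identity
$$xy=x\,s_1(x,y)\cdots s_r(x,y),\tag{9}$$
in which every $s_k$ has leading variable $x$.

We use the following observation twice. If $R$ is a reflexive subalgebra of $\mathbf A^2$, and $au=av$ for all $a\in A$ and $(u,v)\in R$, then $R\subseteq\rho_1$. This holds because translations preserve $R$, and any factor $z\mapsto az$ identifies $R$-related elements.

Every occurrence of $y$ on the right of (9) is at depth at least $2$. Changing these occurrences one at a time shows that $u\mathrel{\rho_2}v$ implies $au=av$. Hence $\rho_2=\rho_1$, and (7) gives $\rho_1(\mathbf A/\rho_1)=\Delta$. By (8), this quotient has more than one element, and by (8) again it is nontrivial. By Lemma 5.1 we may replace $\mathbf A$ by it. So assume that $\rho_1=\Delta$.

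Suppose that $R\ne\Delta$ satisfies the hypothesis of (K). Take the largest $i$ with $R\cap I_i\ne\Delta$, and replace $R$ by $R\cap I_i$. Then
$$R\subseteq I_i,\qquad R\cap I_{i+1}=\Delta.$$

Let $(u,v)\in R$. For each binary term $t$ we have $(u,t(u,v))\in R$, and so $u\,t(u,v)=u$. By the form (1), it follows that $s_k(u,v)=u$ for every $k$.

Fix $a\in A$ and put $w=au$. For $0\le k\le r$, define
$$d_k=a\,s_1(a,v)\cdots s_k(a,v)\,s_{k+1}(a,u)\cdots s_r(a,u).$$
By (9), $d_0=w$ and $d_r=av$. Suppose that $d_{k-1}=w$, and consider
$$t(z;y,y',y_{k+1},\dots,y_r)=y\,s_k(y',z)\,y_{k+1}\cdots y_r.$$
With parameters $(a,u,w,\dots,w)$, its value is $w$ at both $z=u$ and $z=v$. With parameters
$$\bigl(a\,s_1(a,v)\cdots s_{k-1}(a,v),\ a,\ s_{k+1}(a,u),\dots,s_r(a,u)\bigr),$$
its values at $u$ and $v$ are $d_{k-1}=w$ and $d_k$. Lemma 2.2 gives $(w,d_k)\in I_{i+1}$. This pair also lies in $R$, so $d_k=w$.

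By induction, $au=av$. The observation gives $R\subseteq\rho_1=\Delta$, a contradiction. This proves (K).

**Step 2. The relation $S=I_2\cap I_2^{-1}$ equals $\Delta$.**

Let $(u,v)\in S$, and let $\mathbf D$ be the subalgebra generated by $u$ and $v$. The subalgebra $S$ of $\mathbf A^2$ contains $\{u,v\}^2$. By idempotence it contains $\{u,v\}\times D$, and then $D^2$.

If $h$ is a $c$-cube of $\mathbf D$, then
$$(\varepsilon_1,\dots,\varepsilon_{c+1})\longmapsto h(\varepsilon_1,\dots,\varepsilon_{c-1},\varepsilon_c\varepsilon_{c+1})$$
is a cube of $\mathbf A$. It suffices to check this when $h$ depends on one coordinate, and there it follows from $D^2\subseteq I_2(\mathbf A)$.

Consequently $I_c(\mathbf D)\subseteq I_{c+1}(\mathbf A)=\Delta$. By the choice of $c$, the algebra $\mathbf D$ is trivial. By (N2), $uv=u$ and $vu=v$. Now (K) gives $S=\Delta$.

**Step 3. For every binary term operation $*$ and every $(a,b)\in I_c$,**
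$$a*(a*b)=a*b=(a*b)*b.\tag{10}$$

Put $t(z,z')=(a*z)*(z'*b)$. By idempotence,
$$t(a,b)=t(b,a)=a*b,\qquad t(a,a)=a*(a*b),\qquad t(b,b)=(a*b)*b.$$
Since $(a,b)\in I_c\subseteq I_2$, we have $(t(a,a),t(a,b))\in I_2$.

List the values of $2$-cubes in the order $00,01,10,11$. Flipping a coordinate of $(a,a,a,b)$ gives the cube $(a,a,b,a)$. The tuple $(b,b,a,a)$ is also a cube. Applying $t$ to these two cubes gives
$$\bigl(t(a,b),\ t(a,b),\ t(b,a),\ t(a,a)\bigr).$$
So $(t(a,b),t(a,a))\in I_2$ as well. By Step 2, $t(a,a)=t(a,b)=t(b,a)$. Lemma 2.2 then gives $(t(a,b),t(b,b))\in I_{c+1}=\Delta$. This proves (10).

**Step 4. $I_c=\Delta$.**

Apply (10) to the operations $xy$ and $yx$. For all $(a,b)\in I_c$,
$$a(ab)=ab=(ab)b,\qquad (ba)a=ba=b(ba).\tag{11}$$

Fix $(a,b)\in I_c$, and put $d=(ab)a$ and $d'=ad$. Both $(a,d)$ and $(a,d')$ lie in $I_c$. The first equality of (10), for $x*y=(xy)x$, gives $d'a=d$. Applying (11) to $(a,d)$ and to $(a,d')$ gives
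$$d'd=(ad)d=ad=d',\qquad d'd=d'(d'a)=d'a=d.$$
Thus $d'=d$, so $ad=da=d$. Lemma 2.3 gives $d=a$.

We now have $(ab)a=a$ and $a(ab)=ab$. So $\{a,ab\}$ is a right zero subalgebra, and (N2) forces $ab=a$. Together with (11), this shows that $I_c$ satisfies the hypothesis of (K). Hence $I_c=\Delta$, contradicting the choice of $c$. ∎

*Proof of Theorem B.* Condition 3 implies condition 2 and the final assertion, by Proposition 3.7(2) and the abelianness of representations of basic clones. Condition 2 implies condition 1.

Assume condition 1, and let $\mathbf A$ be nontrivial with $I_{c+1}=\Delta$. By Theorem 1, we may assume that $\mathcal C$ has no nontrivial weakly abelian representation. Choose $f$ as in Lemma 2.4.

If $P$ has depth at least $2$, then $P_w$ is constant with value $w$. For $m\ge2$, every factor of $P_w$ with $i\ne0$ is already constant by (N1). For $m=1$, the second such factor produces an expression $w\,s(w,z)$, where $s(x,y)$ has leading variable $x$. This equals $w$ by Proposition 5.2. In both cases the remaining factors fix $w$.

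Taking $w=P(u)$ in Lemma 2.2, we obtain, for every such $P$,
$$(u,v)\in I_n\ \Longrightarrow\ (P(u),P(v))\in I_{n+1}.$$
Since $I_1=\nabla$ and $I_{c+1}=\Delta$, it follows that $\rho_{2c}=\nabla$. By Lemmas 4.1 and 5.1, there is a nontrivial reductive representation $\mathbf B$ with $I_{c+1}(\mathbf B)=\Delta$.

Let $e$ satisfy the hypothesis of (E) in $\mathbf B$. Take $a\in B$ and $\mathbf b\in B^m$, and put $a'=e(a,\mathbf b)$. Lemma 3.1(1) gives $e(a',a,\dots,a)=e(a',a',\dots,a')=a'$. Thus
$$e(a',\mathbf b)=e(a,\mathbf b)=e(a',a,\dots,a)=a',\qquad e(a,a,\dots,a)=a.$$
By Lemma 2.2 and induction, $(a',a)\in I_n(\mathbf B)$ for every $n$. Hence $a'=a$, and (E) holds.

Proposition 3.4 gives $\mathcal C\cong\mathcal T(m,G)$ with $G$ irreducible. Proposition 3.7(1) now gives condition 3. ∎

## 6. Consequences and limits

*Proof of Corollary C.* (1) For $m\ge2$, the clone $\mathcal T(m,G)$ is generated by a semiprojection of arity $m+1$. So Theorems A and B leave only the basic clones and the clones $\mathcal T(1,\mathbb Z_p)$. Theorem 1 applies to these.

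(2) The operations $f_g$ are distinct in every nontrivial representation, so a nontrivial finite representation forces $G$ to be finite. Conversely, $\mathbf A(m,G)$ is finite when $G$ is, and basic clones have nontrivial finite representations. Now apply Theorem A.

(3) Let $m\le4$, and let $G$ be finite and irreducible. The image $H$ of $S_m$ in $\operatorname{Aut}G$ is solvable. If $H$ is trivial, $G$ has prime order.

Otherwise, let $N$ be a minimal normal subgroup of $H$. It is a $q$-group for some prime $q$. The fixed subgroup $C_G(N)$ is proper and $H$-invariant, so it is trivial. Hence $|G|\equiv1\pmod q$. By the coprime action theorem [5, Theorem 6.2.2], for each prime $p$ dividing $|G|$ there is an $N$-invariant Sylow $p$-subgroup, and any two are conjugate under $C_G(N)$. This subgroup is therefore unique, and so it is $H$-invariant. Thus $G$ is a $p$-group, and Lemma 3.6 applies.

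For $m\ge5$, the simplicity of $A_m$ makes it an irreducible $S_m$-group under conjugation. By (R2), the assertion that $f_g$ and $f_{g'}$ commute is identity (5). Setting $\mathbf z=\mathbf y$ there gives $gg'=g'g$. So $\mathcal T(m,A_m)$ is not commutative. The remaining claims follow from Propositions 3.2, 3.5 and 3.7. ∎

**The bound $c+1$ in Theorem B is sharp.** Let $G$ be a simple $\mathbb F_pS_c$-module, written multiplicatively, and let $g\ne1$. In $\mathbf A(c,G)$, form a $(c+1)$-cube from $f_g(x,\mathbf y)$ by switching $x$ from $\omega_1$ to $1$, and each $y_i$ from $1$ to $\omega_i$. Every edge in the last direction is constant except the final one, which has values $1$ and $g$. So this algebra is not $c$-supernilpotent.

**Nilpotence cannot be replaced by solvability.** On $\{a,a',b\}$, put $ab=a'$ and $xy=x$ for all other pairs. This is a right semilattice, and its clone is minimal [9]. The congruence with classes $\{a,a'\}$ and $\{b\}$ has a trivial quotient. It is abelian, because every polynomial restricted to a product of its classes depends on at most one variable. So the algebra is solvable. However, no nontrivial right semilattice is weakly abelian [15, proof of Theorem 3.6]. By Corollary C(1), this clone has no nontrivial weakly nilpotent or weakly supernilpotent representation.

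**Irreducible groups.** A finite $S_m$-group $G\ne\{1\}$ is irreducible exactly when $S_m$ is a maximal subgroup of $G\rtimes S_m$. The nonabelian finite examples therefore fall under the theory of primitive groups with a regular nonabelian normal subgroup [2].

I do not determine whether infinite irreducible $S_m$-groups exist. Infinite groups with a finite group of automorphisms leaving no proper nontrivial *subgroup* invariant do exist [13, Section 4], but our definition also excludes invariant submonoids. By Theorem A, the question is equivalent to asking whether some minimal clone has a nontrivial nilpotent representation but no nontrivial finite one. None of the results above depends on the answer.
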